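# Generalized monotone triangles: inhomogeneous weights, sign-free counts, and Riegler's conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riegler proved that the monotone triangle polynomial $\alpha$, evaluated at an arbitrary integer vector, is a signed count of generalized monotone triangles. We show that this is, term by term, one specialization of a product-weight formula for the fully inhomogeneous spin Hall–Littlewood function with an arbitrary integer index. We then remove further cancellation from Riegler's sum and obtain a sign-free interpretation of $\alpha$ on a family of non-monotone rows. As an application we prove all nine conjectures in Riegler's paper, including the Fischer–Riegler conjecture on $\alpha(2n+1,2n,\dots,1)$.

## 1. Introduction

Write $\alpha(k)=\alpha(n;k_1,\dots,k_n)$ for Fischer's polynomial [F1], which counts monotone triangles with bottom row $k$ when $k_1<\dots<k_n$. Then $A_n=\alpha(1,\dots,n)$ is the number of $n\times n$ alternating sign matrices (ASMs). The number $A_{n,j}=\alpha(1,\dots,j-1,j+1,\dots,n)$ counts those whose first row has its $1$ in column $j$. All intervals are intervals of integers, and $\omega=e^{2\pi i/3}$.

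For $k\in\mathbb Z^n$ and $l\in\mathbb Z^{n-1}$, write $l\prec k$ if each $l_j$ lies weakly between $k_j$ and $k_{j+1}$. A *pattern* with bottom row $k$ is a chain $k^1\prec\dots\prec k^n=k$. It is a *generalized monotone triangle* (GMT) if all consecutive rows $l\prec k$ satisfy:

* **(G1)** If $k_j\le k_{j+1}\le k_{j+2}$, then $l_j<l_{j+1}$.
* **(G2)** If $l_j=k_j>k_{j+1}$, then $l_{j-1}$ exists and equals $l_j$. If $k_j>k_{j+1}=l_j$, then $l_{j+1}$ exists and equals $l_j$.

Let $\operatorname{sc}$ be the total number of *newcomers* $k_j>l_j>k_{j+1}$ and *sign-changing pairs* $l_j=k_{j+1}=l_{j+1}$. The main theorem of [R] is
$$\alpha(k)=\sum_{A\text{ a GMT with bottom row }k}(-1)^{\operatorname{sc}(A)}\qquad(k\in\mathbb Z^n).\tag{1.1}$$

### 1.1 Previously known results

**Signed counts.** The weakly decreasing case of (1.1) is due to Fischer and Riegler [FR]; see also Jochemko and Sanyal [JS]. Other signed models appear in [F3]. Signed bijections were developed by Fischer and Konvalinka [FK] and by Inoue [I].

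**Arbitrary rows, homogeneous weights.** Fischer and Schreier-Aigner [FS] expressed the Robbins polynomials, for all $k\in\mathbb Z^n$, as signed sums over patterns decorated with arrows. They also treat more general decorations. Their formula covers the homogeneous spin Hall–Littlewood functions, as explained by Fischer and Gangl [FG]. It has no parameters attached to the individual values of the entries.

**Monotone rows, inhomogeneous weights.** Borodin and Petrov [BP] gave a vertex model formula with two parameters for each value, for weakly decreasing $k$.

**Sign-free counts.** An unsigned interpretation of $\alpha(k)$ is known for weakly increasing $k$ [F3, Proposition 3].

**Evaluations.** Fischer and Riegler [FR] proved $\alpha(n,n,\dots,1,1)=A_n$. Riegler [R] lists nine conjectures, the first taken from [FR], and proves the case $i=1$ of the sixth. I know of no earlier proofs of these conjectures. The Fischer–Riegler conjecture recently proved in [FRe] is a different statement.

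### 1.2 New results

Let $t$ and $a_c,b_c$ $(c\in\mathbb Z)$ be indeterminates. Define
$$\zeta(x,y)=\frac{x-ty}{x-y},\qquad \psi_0=1,\qquad \psi_{c+1}(x)=\psi_c(x)\frac{x-a_c}{x-b_c},\qquad \phi_c(x)=\frac{\psi_c(x)}{x-b_c},$$
and, for any $k\in\mathbb Z^n$,
$$F_k(x_1,\dots,x_n)=\sum_{\pi\in\mathfrak S_n}\ \prod_{i<j}\zeta(x_{\pi(i)},x_{\pi(j)})\prod_i\phi_{k_i}(x_{\pi(i)}).$$
For weakly decreasing $k$ this is the function of [BP], up to a factor independent of $x$. In their notation $t=q$, $a_c=s_c/\xi_c$ and $b_c=1/(s_c\xi_c)$.

Let $l\prec k$. A *block* is a maximal index interval $[r,s]$ with
$$l_r=k_{r+1}=l_{r+1}=\dots=k_s=l_s.$$
There is no condition if $r=s$, so the blocks partition $[1,n-1]$. For a block with value $c=l_r$, put
$$u=\begin{cases}b_c&k_r<c,\\ tz&k_r=c,\\ a_c&k_r>c,\end{cases}\qquad\qquad v=\begin{cases}b_c&k_{s+1}<c,\\ z/t&k_{s+1}=c,\\ a_c&k_{s+1}>c,\end{cases}\tag{1.2}$$
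and define
$$\operatorname{wt}(k,l;z)=\prod_{\text{blocks }[r,s]}\frac{(1-t)\,z\,(t^{\,s-r}u-v)}{(z-u)(z-v)}.$$

**Theorem 1.** *For every $k\in\mathbb Z^n$, with $k^0$ the empty row,*
$$F_k(x_1,\dots,x_n)=\sum_{k^1\prec\dots\prec k^n=k}\ \prod_{i=1}^n \operatorname{wt}(k^i,k^{i-1};x_i)\,\frac{\prod_j\phi_{k^i_j}(x_i)}{\prod_j\phi_{k^{i-1}_j}(x_i)}.$$
*At $t=\omega$, $a_c=\omega^2$, $b_c=\omega$, $x_i=1$, the patterns of nonzero weight are exactly the GMTs. After division by a common factor, the identity is then (1.1), term by term.*

Thus arbitrary rows and inhomogeneous parameters are allowed simultaneously, and no decorations are needed. Conditions (G1) and (G2) arise as zeros of the factor $t^{s-r}u-v$. They cannot be imposed for general parameters, since $(1,0)$ is the bottom row of no GMT while $F_{(1,0)}\ne0$.

The next theorem concerns cancellation in (1.1). Call a pattern *tapered* if:

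* its rows are weakly increasing, and no value occurs three times in a row;
* a value $c$ occurs twice in a non-bottom row if and only if both $c$ and $c+1$ occur twice in the row below.

Let $\tau(\kappa)$ be the number of tapered patterns with bottom row $\kappa$. For strictly increasing $\kappa$ these are the monotone triangles.

**Theorem 2.** *Let $I=[p,q]$ and $d=|I|$.*

**(a)** *If more than $2d$ consecutive entries of $k$ lie in $I$, then $\alpha(k)=0$. For every $k$, formula (1.1) remains true after discarding all GMTs that contain such a segment, for any $I$, in any row.*

**(b)** *For every $w\in I^{2d}$, the quotient $\mu(w)=\alpha(w)/A_d$ is an integer. It equals $1$ for $w=(q,q,\dots,p,p)$ and for $w=(p,\dots,q,p,\dots,q)$.*

**(c)** *Let $\kappa$ be weakly increasing, with no value occurring three times. Let $I_1,\dots,I_m$ be the maximal intervals in its set of repeated values. Form $k$ by replacing, for each $j$, the segment of $\kappa$ with values in $I_j$ by an arbitrary word $w_j\in I_j^{2|I_j|}$. Then*
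$$\alpha(k)=\mu(w_1)\cdots\mu(w_m)\,\tau(\kappa).$$
*In particular, if each $w_j$ has one of the two forms in (b), then $\alpha(k)$ is the unsigned count $\tau(\kappa)$.*

We shall use the Robbins polynomials
$$R_k(X_1,\dots,X_n)=\sum_{\pi\in\mathfrak S_n}\prod_{i<j}\theta(X_{\pi(i)},X_{\pi(j)})\prod_iX_{\pi(i)}^{k_i},\qquad \theta(X,X')=\frac{1-X+XX'}{X'-X}.$$
They are Laurent polynomials with integer coefficients, and $R_k(1,\dots,1)=\alpha(k)$. This last fact is known [FS] and is rederived in Section 3.

**Theorem 3.** *For $\varepsilon\in\{1,2\}$,*
$$R_{\varepsilon\cdot(n,n,\dots,2,2,1,1)}(X_1,\dots,X_n,1,\dots,1)=R_{\varepsilon\cdot(1,2,\dots,n)}(X_1,\dots,X_n).$$

The case $\varepsilon=1$, $X_i=1$ is the identity of [FR] quoted above.

**Theorem 4.** *All nine conjectures of [R] hold. With the numbering used there:*

* **(1)** $\alpha(2n+1,2n,\dots,1)=(-1)^n\alpha(2,4,\dots,2n)$.
* **(2)** $\alpha(2n,2n,\dots,4,4,2,2)=\alpha(2,4,\dots,2n)$.
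* **(3)** $\alpha(1,\dots,i,1,\dots,n)=A_n$ *for* $0\le i\le n$, *and* $\alpha(1,\dots,n+1,1,\dots,n)=(-1)^nA_n$. *Moreover,* $\alpha(i,2,\dots,n+1,1,\dots,n)$ *is invariant under* $i\mapsto3n+3-i$.
* **(4)** $\alpha(1,\dots,i+1,i,i+1,\dots,n)=A_n$ *for* $1\le i<n$.
* **(5)** $\alpha(1,\dots,p-1,\ q,q,\dots,p,p,\ q+1,\dots,n)=A_n$ *for* $1\le p\le q\le n$.
* **(6)** $\alpha(1,\dots,i-1,i+1,i,i+1,\dots,n)=\sum_{j=1}^n(i-j)A_{n,j}$ *for* $1\le i<n$.
* **(7–9)** *For* $4\le m\le n$,
$$\alpha(1,\dots,m-3,m-1,m,m-1,m,\dots,n)=\sum_{j=1}^{m-2}(m-1-j)A_{n,j}.$$
*This is $A_{n-1}$ times a rational function of $n$ of degree $m-3$. For $m=4,5,6$ it is the function conjectured in [R].*

Here $\alpha(2,4,\dots,2n)$ is the number of vertically symmetric ASMs of order $2n+1$. Our proofs of these identities are algebraic; they do not give the bijections that [R] also asks for.

## 2. The branching rule

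For symmetric rational functions $f,g$ in $r$ and $s$ variables, define the shuffle product of Feigin–Odesskii type [FO]
$$f*g=\sum_{\substack{J\sqcup J'=[1,r+s]\\|J|=r}}f(x_J)\,g(x_{J'})\prod_{i\in J,\ j\in J'}\zeta(x_i,x_j).$$
It is associative, and $F_k=\phi_{k_1}*\dots*\phi_{k_n}$. If $h$ is a function of one variable, then multiplication by $\prod_ih(x_i)$ is a homomorphism for $*$.

Fix a further variable $z$ and put $\hat\phi_c(x)=\phi_c(x)/\phi_c(z)$. The formula in Theorem 1 follows by iterating the next identity.

**Proposition 5.** *For every $k\in\mathbb Z^n$,*
$$\frac{F_k(x_1,\dots,x_{n-1},z)}{\prod_i\phi_{k_i}(z)}=\sum_{l\prec k}\operatorname{wt}(k,l;z)\ \hat\phi_{l_1}*\dots*\hat\phi_{l_{n-1}}.\tag{2.1}$$

*Proof.* Put $U_c(x)=\zeta(x,z)\hat\phi_c(x)$ and $V_c(x)=\zeta(z,x)\hat\phi_c(x)$, and let
$$K_j=\sum_{i=1}^jU_{k_1}*\dots*U_{k_{i-1}}*V_{k_{i+1}}*\dots*V_{k_j},\qquad K_0=0,\quad K_1=1.$$
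Sorting the terms of $F_k$ by the position of $z$ shows that the left side of (2.1) is $K_n$.

*Step 1: a three-term recurrence.* We have $K_{j+1}=K_j*V_{k_{j+1}}+U_{k_1}*\dots*U_{k_j}$. Using this for $j$ and for $j-1$ gives
$$K_{j+1}=K_j*(U_{k_j}+V_{k_{j+1}})-K_{j-1}*V_{k_j}*U_{k_j}.\tag{2.2}$$

Consider the expression
$$\zeta(z,x)\zeta(x,y)\zeta(y,z)+\zeta(z,y)\zeta(y,x)\zeta(x,z).$$
It is symmetric in $x,y,z$. Its product with $(x-y)(y-z)(z-x)$ is an alternating cubic polynomial, so the expression is constant. Setting $z=0$ gives the value $t(1+t)$. Since $\zeta(x,y)+\zeta(y,x)=1+t$, we get
$$V_c*U_c=t\,\hat\phi_c*\hat\phi_c.\tag{2.3}$$

*Step 2: telescoping.* Put
$$\gamma(u)=\frac{(1-t)z}{z-u},\qquad \Theta_c(u)=\Big(\frac{(1-t)z}{x-z}+\gamma(u)\Big)\hat\phi_c(x)=\frac{(1-t)z\,(x-u)}{(x-z)(z-u)}\,\hat\phi_c(x).$$
With $T_c=\dfrac{(1-t)z}{x-z}\cdot\dfrac{\psi_c(x)}{\psi_c(z)}$, direct substitution gives
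$$\Theta_c(b_c)=T_c,\qquad\Theta_c(a_c)=T_{c+1},\qquad\Theta_c(tz)=U_c,\qquad\Theta_c(z/t)=-V_c.$$

Let $p,q\in\mathbb Z$. For $c$ weakly between them, let $u_c,v_c$ be given by (1.2) with $p,q$ in place of $k_r,k_{s+1}$. Then
$$U_p+V_q=\sum_c\big(\Theta_c(u_c)-\Theta_c(v_c)\big)=\sum_c\big(\gamma(u_c)-\gamma(v_c)\big)\hat\phi_c.\tag{2.4}$$
For $p=q$ this is immediate. In the other two cases the middle sum telescopes, as it equals
$$(U_p-T_{p+1})+\sum_{p<c<q}(T_c-T_{c+1})+(T_q+V_q)\qquad(p<q),$$
$$(U_p-T_p)+\sum_{q<c<p}(T_{c+1}-T_c)+(T_{q+1}+V_q)\qquad(p>q).$$

*Step 3: a tridiagonal determinant.* For $l\prec k$ define a tridiagonal matrix $M(l)$ of size $n-1$. Its entry $M_{jj}$ is the coefficient $\gamma(u_c)-\gamma(v_c)$ in (2.4) for $(p,c,q)=(k_j,l_j,k_{j+1})$. The pair $(M_{j-1,j},M_{j,j-1})$ is $(t,1)$ if $l_{j-1}=k_j=l_j$, and $(0,0)$ otherwise.

Insert (2.3) and (2.4) in (2.2), and compare with the recurrence for the leading principal minors of a tridiagonal matrix. By induction,
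$$K_n=\sum_{l\prec k}\det M(l)\ \hat\phi_{l_1}*\dots*\hat\phi_{l_{n-1}}.$$

The matrix $M(l)$ is block diagonal, with one diagonal block for each block of $l$. Take a block of size $m$, with $u,v$ as in (1.2), and put $\lambda=\gamma(u)$ and $\rho=-\gamma(v)$. If $m=1$, its determinant is $\lambda+\rho$. If $m\ge2$, then, since $\gamma(tz)=1$ and $\gamma(z/t)=-t$, its diagonal is
$$(\lambda+t,\ 1+t,\ \dots,\ 1+t,\ 1+\rho).$$
By induction, its leading minor of order $j<m$ is $t^j+\lambda(1-t^j)/(1-t)$. Hence for every $m\ge1$ the determinant is
$$\lambda+\rho\Big(t^{m-1}+\lambda\frac{1-t^{m-1}}{1-t}\Big)=\frac{(1-t)z\,(t^{m-1}u-v)}{(z-u)(z-v)}.$$
Thus $\det M(l)=\operatorname{wt}(k,l;z)$. ∎

Recurrence (2.2) is a weighted analogue of the inclusion–exclusion in [F3] and [R, §3].

## 3. Specialization to Riegler's theorem

From now on $t=\omega$, $a_c=\omega^2$ and $b_c=\omega$. Put
$$X=\frac{1-\omega x}{x-\omega},\qquad h(x)=\frac{x-\omega}{1-\omega}.$$
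The points $x=1,\omega^2,\omega$ correspond to $X=1,0,\infty$. A direct calculation gives $\zeta(x,x')=(1+\omega)\,\theta(X,X')$.

Let $\star$ be the shuffle product with kernel $\theta$. Then $R_k=X^{k_1}\star\dots\star X^{k_n}$, so concatenation of words corresponds to $\star$. Adding $c$ to all letters multiplies $R_k$ by $\prod_iX_i^c$. Also $f\star f=f(x_1)f(x_2)$ for every function $f$ of one variable.

For a symmetric function, let $\partial_\xi$ denote setting one variable $X_i$ equal to $\xi$. At $z=1$ we have $\hat\phi_c=X^c/h$, so (2.1) becomes
$$\partial_1R_k=\sum_{l\prec k}\sigma(k,l)\,R_l,\qquad\sigma(k,l)=\frac{\operatorname{wt}(k,l;1)}{(1+\omega)^{n-1}}.\tag{3.1}$$

Call the left end of a block *rising* if $k_r\le c$, and its right end *rising* if $c\le k_{s+1}$. Then $u=\omega$ if the left end is rising, and $u=\omega^2$ otherwise. Likewise $v=\omega^2$ if the right end is rising, and $v=\omega$ otherwise.

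Assign a factor $(1+\omega)^{-m}$ to each block of size $m$. The contribution of a block to $\sigma$ then depends only on its size and on which ends are rising. For sizes one and two it is as follows.

| | both ends rising | exactly one rising | neither rising |
|---|---|---|---|
| size 1 | $1$ | $0$ | $-1$ |
| size 2 | $0$ | $-1$ | $-1$ |

Suppose a pattern has three equal consecutive entries in some row. It violates (G1). Directly above the shortest such row there is a block of size exactly two with both ends rising, so the weight is zero.

In all other patterns the blocks have size at most two. The zero in the second row of the table is exactly a violation of (G1), and the zero in the first row is exactly a violation of (G2). The entries $-1$ are the newcomers and the sign-changing pairs.

So, after division by $(1+\omega)^{\binom n2}\prod_i\phi_{k_i}(1)$, the formula of Theorem 1 at $x_i=1$ says that $R_k(1,\dots,1)$ is the right side of (1.1), term by term.

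It remains to identify $R_k(1,\dots,1)$. Apply $\prod_i(\partial/\partial X_i)^{i-1}$ to $R_k\prod_{i<j}(X_j-X_i)$ and set all $X_i=1$. The result is $R_k(1,\dots,1)\prod_i(i-1)!$, and by the definition of $R_k$ it is a polynomial in $k$. For strictly increasing $k$, the GMTs are the monotone triangles and all signs are positive. Therefore $R_k(1,\dots,1)=\alpha(k)$ for all $k$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 3

We treat the two values of $\varepsilon$ together. Put
$$Z(x)=x,\quad C(Z)=Z^3\quad(\varepsilon=1);\qquad\qquad Z(x)=x+x^{-1},\quad C(Z)=Z^3-3Z\quad(\varepsilon=2).$$
In both cases $C(Z)-C(Z(u))=\prod_{r=0}^2(Z-Z(\omega^ru))$. Write $Q_y(x)=Z(x)-Z(y)$ and $Q=Q_1$. With $Z_i=Z(x_i)$ and $C_i=C(Z_i)$, define $\chi_0=1$ and
$$\chi_n(x_1,\dots,x_{2n})=\frac{\det\big(1,\ Z_i,\ C_i,\ C_iZ_i,\ \dots,\ C_i^{n-1},\ C_i^{n-1}Z_i\big)_{1\le i\le 2n}}{\prod_{i<j}(Z_j-Z_i)}.$$
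This is a symmetric polynomial in the $Z_i$, of degree at most $n-1$ in each. It satisfies
$$\chi_n(\omega u,\omega^2u,x_3,\dots,x_{2n})=\prod_{i\ge3}Q_u(x_i)\cdot\chi_{n-1}(x_3,\dots,x_{2n}).\tag{4.1}$$
To see this, replace $C$ by $C-C(Z(u))$, which is a unitriangular column operation. The matrix becomes block triangular, and each row $i\ge3$ of the lower block has the factor $(Z_i-Z_1)(Z_i-Z_2)Q_u(x_i)$.

The $\chi_n$ are the Schur and symplectic characters of shape $(n-1,n-1,\dots,0,0)$, which entered ASM enumeration through Stroganov [S] and Okada [O]. Part (i) below is a form of their results, and we include a proof by the usual Izergin–Korepin interpolation. Part (ii) is the step that reaches decreasing rows.

**Proposition 6.** *(i) If $f_i(x)=\prod_{j<i}Q_{y_j}(\omega x)\prod_{i<j\le n}Q_{y_j}(\omega^2x)$, then*
$$f_1\star\dots\star f_n=\chi_n(x_1,\dots,x_n,y_1,\dots,y_n).$$

*(ii) If $g_i(x)=Q(\omega^2x)^{i-1}Q(\omega x)^{n-i}$, then*
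$$g_1\star g_1\star g_2\star g_2\star\dots\star g_n\star g_n=3^{\varepsilon\binom n2}\chi_n(x_1,\dots,x_{2n}).$$

*Proof.* (i) The case $n=1$ is trivial. Both sides are symmetric in the $x_i$ and are polynomials of degree less than $n$ in $Z(y_1)$. It therefore suffices to compare them at $y_1=\omega x_1$.

Put $u=\omega^2x_1$. Then $f_i(x_1)=0$ for $i>1$, and
$$f_1(x_1)=\prod_{j>1}\big(-Q_u(y_j)\big),\qquad \frac{\zeta(x_1,x)}{1+\omega}\,Q_{y_1}(\omega x)=-Q_u(x).$$
For $\varepsilon=2$ the second identity uses $Z(x)-Z(y)=(x-y)(1-1/(xy))$. By induction the left side of (i) is
$$\prod_{j>1}Q_u(x_j)Q_u(y_j)\cdot\chi_{n-1}(x_2,\dots,x_n,y_2,\dots,y_n).$$
This equals the right side by (4.1).

(ii) Apply (i) with $2n$ in place of $n$ and $y=(\omega,\omega^2,\dots,\omega,\omega^2)$. Since $Q_\omega(x)Q_{\omega^2}(x)=Q(\omega x)Q(\omega^2x)$, we get
$$f_{2i-1}=Q^{n-1}g_i\cdot Q_{\omega^2}(\omega^2x),\qquad f_{2i}=Q^{n-1}g_i\cdot Q_\omega(\omega x).$$
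The two-variable case of (i), together with (4.1), gives
$$Q_{\omega^2}(\omega^2x)\star Q_\omega(\omega x)=\chi_2(x_1,x_2,\omega,\omega^2)=Q(x_1)Q(x_2).$$
Hence $f_{2i-1}\star f_{2i}=(Q^ng_i)\star(Q^ng_i)$. So $f_1\star\dots\star f_{2n}$ is $\prod_rQ(x_r)^n$ times the left side of (ii).

On the other hand, $Q(\omega)Q(\omega^2)=3^\varepsilon$, and $n$ applications of (4.1) give
$$\chi_{2n}(x,y)=3^{\varepsilon\binom n2}\prod_rQ(x_r)^n\cdot\chi_n(x).$$
Cancelling $\prod_rQ(x_r)^n$ proves (ii). ∎

Put $h_1=h$ and $h_2=h^2/x$. Then $Q(\omega^2x)=Q(\omega^2)h_\varepsilon(x)$ and $Q(\omega x)=Q(\omega)X^\varepsilon h_\varepsilon(x)$. Part (i) with all $y_j=1$, and part (ii), now read
$$\chi_n(x_1,\dots,x_n,1,\dots,1)=3^{\varepsilon\binom n2}\prod_{i=1}^nh_\varepsilon(x_i)^{n-1}\cdot R_{\varepsilon\cdot(0,1,\dots,n-1)},\tag{4.2}$$
$$\chi_n(x_1,\dots,x_{2n})=3^{\varepsilon\binom n2}\prod_{i=1}^{2n}h_\varepsilon(x_i)^{n-1}\cdot R_{\varepsilon\cdot(n-1,n-1,\dots,0,0)}.\tag{4.3}$$
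Set $x_{n+1}=\dots=x_{2n}=1$ in (4.3) and compare with (4.2), using $h_\varepsilon(1)=1$. Adding $\varepsilon$ to all letters gives Theorem 3. ∎

## 5. Proof of Theorem 2

From now on $\varepsilon=1$.

### 5.1 A dimension bound

We use a wheel condition of the kind studied in [FO, FJMMT]. Let $Y$ be a set of at most $d$ nonzero complex numbers with distinct cubes. Let $W(N,d;Y)$ be the space of symmetric polynomials in $x_1,\dots,x_N$, of degree less than $d$ in each variable, that vanish

* when $(x_1,x_2,x_3)=(x,\omega x,\omega^2x)$ for any $x$ (the *wheel condition*), and
* when $(x_1,x_2)=(\omega y,\omega^2y)$ with $y\in Y$.

A condition is vacuous if there are too few variables.

**Lemma 7.** *The space $W(N,d;Y)$ is zero if $N+|Y|>2d$, and has dimension at most one if $N+|Y|=2d$.*

*Proof.* Use induction on $d$. The case $d=0$ is clear. Let $d\ge1$ and $N+|Y|\ge2d$, so that $N\ge1$.

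If $y\in Y$, the map
$$f\mapsto f(\omega y,x_2,\dots,x_N)\Big/\prod_{i\ge2}(x_i-\omega^2y)$$
takes values in $W(N-1,d-1;Y\setminus\{y\})$. Its kernel lies in $\prod_i(x_i-\omega y)\cdot W(N,d-1;Y\setminus\{y\})$, which is zero by induction.

If $Y=\emptyset$, then $N\ge2$, and the map
$$f\mapsto f(\omega,\omega^2,x_3,\dots,x_N)\Big/\prod_{i\ge3}(x_i-1)$$
takes values in $W(N-2,d-1;\emptyset)$. Its kernel is $W(N,d;\{1\})$, which is zero by the first case.

Both injections lower $d$ and preserve $N+|Y|-2d$, so the lemma follows. ∎

A $\star$-product of $N$ one-variable polynomials in $x$ of degree less than $d$ lies in $W(N,d;\emptyset)$. Indeed, the simple poles cancel by symmetry, and $\zeta$ is bounded at infinity. Also, in every ordering of $x,\omega x,\omega^2x$, some $\omega x'$ precedes $x'$, and $\zeta(\omega x',x')=0$.

We identify a polynomial $f(X_1,\dots,X_N)$ of degree less than $d$ in each variable with the polynomial $\prod_ih(x_i)^{d-1}f$ in the $x_i$. Then
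$$R_w\in W(N,d;\emptyset)\qquad\text{for all }w\in[0,d-1]^N.\tag{5.1}$$
Let $\partial_\infty f$ be the coefficient of $X_N^{d-1}$ in $f$. The extra condition for $Y=\{1\}$ is $\partial_0\partial_\infty f=0$. The extra condition for $Y=\{\omega\}$ is $\partial_0\partial_1f=0$.

Such specializations can be computed termwise from
$$\begin{aligned}\theta(X,\infty)&=X,&\theta(X,0)&=\frac{X-1}X,&\theta(X,1)&=\frac1{1-X},\\ \theta(\infty,X)&=1-X,&\theta(0,X)&=\frac1X,&\theta(1,X)&=\frac X{X-1}.\end{aligned}\tag{5.2}$$

### 5.2 Words of length $2d$

Put $S_d=R_{(d-1,d-1,\dots,0,0)}$ and $E_d=R_{(0,1,\dots,d-1)}$, with $S_0=E_0=1$. In the next lemma, products run over the remaining variables.

**Lemma 8.** *For $d\ge1$:*
$$\partial_1\partial_\infty S_d=\prod_iX_i\cdot S_{d-1},\tag{5.3}$$
$$\partial_0\partial_\infty S_d=(-1)^{d-1}\prod_i(X_i-1)\cdot S_{d-1},\tag{5.4}$$
$$\partial_0\partial_\infty(E_d\star E_e)=(-1)^{e-1}\prod_i(X_i-1)\cdot(E_{d-1}\star E_{e-1})\qquad(d\ge2,\ 1\le e\le d),\tag{5.5}$$
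$$E_d\star E_d=S_d,\qquad\qquad\partial_1S_d=S_{d-1}\star X^{d-1}.\tag{5.6}$$

*Proof.* For (5.3), write $S_d=(X_1X_2)^{d-1}\star S_{d-1}$. The variable sent to $\infty$ must belong to the first factor. Since $\theta(\infty,1)=0$, so must the variable set to $1$. Each of the other $2d-2$ variables contributes $\theta(\infty,X)\theta(1,X)=-X$. This proves (5.3), and shows that $S_d\ne0$.

For (5.4), insert (4.3) in (4.1) with $u=1$. The function $hX$ equals $1+\omega$ at $x=\omega$, and $h(\omega^2)=-\omega$. These two numbers have product $1$. Therefore
$$\partial_0\partial_\infty S_d=3^{1-d}\prod_i\frac{x_i-1}{h(x_i)}\cdot S_{d-1}.$$
Now use $(x-1)/h(x)=(\omega-\omega^2)(X-1)$ and $(\omega-\omega^2)^2=-3$.

For (5.5), consider the word $(0,\dots,d-1,0,\dots,e-1)$. The value $\infty$ must be placed at a letter $d-1$, and the value $0$ at a letter $0$. Since $\theta(0,\infty)=0$, the former must come first. This leaves only positions $d$ and $d+1$, and $\theta(\infty,0)=1$. By (5.2), each earlier letter acquires the factor $X-1$, and each of the $e-1$ later letters acquires $(1-X)/X$. This proves (5.5).

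By (5.1) and Lemma 7, $E_d\star E_d$ is a multiple of $S_d$. The multiple is $1$ for $d=1$, and it is independent of $d$ by (5.4) and (5.5).

Finally, $\partial_\infty(S_{d-1}\star X^{d-1})=\prod_iX_i\cdot S_{d-1}$, so $S_{d-1}\star X^{d-1}$ lies in $W(2d-1,d;\{1\})$. So does $\partial_1S_d$, by the wheel condition. This space has dimension at most one, and by (5.3) the two elements have the same nonzero image under $\partial_\infty$. Hence they are equal. ∎

### 5.3 Parts (a) and (b)

Translate so that $I=[0,d-1]$. By (5.1) and Lemma 7,
$$R_w=0\qquad\text{for }w\in I^N\text{ with }N>2d.\tag{5.7}$$
Hence $R_k=0$ whenever $k$ contains such a segment. In the recursion $\alpha(k)=\sum_l\sigma(k,l)\alpha(l)$ we may therefore drop these rows at every step. This proves (a).

For $w\in I^{2d}$, Lemma 7 shows that $R_w$ is a multiple of $S_d$. By Theorem 3, $S_d(1,\dots,1)=A_d$, so
$$R_w=\mu(w)\,S_d.\tag{5.8}$$
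By (5.3) and induction, the coefficients of $S_d$ have greatest common divisor $1$. Since $R_w$ has integer coefficients, $\mu(w)$ is an integer. The two stated values follow from the definition of $S_d$ and from (5.6). This proves (b).

### 5.4 Part (c)

By (5.8) and (5.6), we may assume that $w_j=(p,\dots,q,p,\dots,q)$ for each $I_j=[p,q]$. Write $R[\kappa]$ for the resulting $R_k$, and put $D=\bigcup_jI_j$.

Cut $k$ into *pieces*: the words $w_j$ and the remaining single entries. Cut $\kappa$ at the same places. An entry of the row above is a *gap entry* if its two lower neighbours lie in different pieces. These two neighbours are strictly increasing, and they are the same for $k$ and for $\kappa$.

*The rows allowed above $\kappa$ in a tapered pattern.* Above the segment $(p,p,\dots,q,q)$ lie $2|I_j|-1$ entries with values in $I_j$. The value $q$ may not be repeated, and no value may occur three times. So these entries are $(p,p,\dots,q-1,q-1,q)$, and no gap entry lies in $I_j$. Thus the allowed rows $\kappa'$ correspond exactly to the choices of distinct gap entries outside $D$.

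We claim that
$$\partial_1R[\kappa]=\sum_{\kappa'\text{ allowed}}R[\kappa'].\tag{5.9}$$
To prove this, fix the gap entries of $l$ in (3.1) and sum over its other entries.

*Blocks with value outside $D$.* These consist of gap entries, have size one or two, and have both ends rising. Together they contribute $1$ if the gap entries outside $D$ are distinct, and $0$ otherwise.

*Blocks with value in $I_j=[p,q]$.* The entries of $l$ with values in $I_j$ are consecutive. They are the entries above $w_j$, preceded by $\delta$ gap entries equal to $p$ and followed by $\delta'$ gap entries equal to $q$, where $\delta,\delta'\in\{0,1\}$. Let $\tilde w_j$ be the word $w_j$ with $\delta$ letters $p$ prepended and $\delta'$ letters $q$ appended.

As the non-gap entries vary, this segment of $l$ runs over all rows $l'\prec\tilde w_j$. Its blocks have total weight $\sigma(\tilde w_j,l')$, because the outer end at a gap entry is rising both above $k$ and above $\tilde w_j$.

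The sum with fixed gap entries is therefore a $\star$-product. Each gap entry $c\notin D$ contributes the factor $X^c$, and by (3.1) each $I_j$ contributes the factor $\partial_1R_{\tilde w_j}$. By (5.7), the latter vanishes unless $\delta=\delta'=0$. In that case (5.6) shows that it equals $R_{(p,\dots,q-1,p,\dots,q-1)}\star X^q$.

This proves (5.9). Setting all variables equal to $1$ and using induction on the length of $\kappa$ gives $R[\kappa](1,\dots,1)=\tau(\kappa)$. ∎

## 6. Proof of Theorem 4

We first record two evaluations that are more general than the corresponding conjectures.

**Corollary 9.** *Let $I=[p,q]\subseteq[1,n]$, $d=|I|$ and $w\in I^{2d}$. Put $k=(1,\dots,p-1,w,q+1,\dots,n)$. Then*
$$\alpha(k)=\mu(w)A_n.\tag{6.1}$$
*If $k'$ is obtained from $k$ by deleting the entry $g\in[1,n]\setminus I$, then*
$$\alpha(k')=\mu(w)\sum_j\binom{|g-j|+d-1}{d-1}A_{n,j},\tag{6.2}$$
*where $j$ runs over $[1,g]$ if $g<p$, and over $[g,n]$ if $g>q$.*

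*Proof.* Use Theorem 2(c) and the description of allowed rows in Section 5.4. Each step upward shortens the interval of repeated values by one.

For $k$, all gap entries in the first $d$ steps are forced, and we arrive at the row $(1,\dots,n)$. This gives (6.1).

For $k'$, each of the $d$ rows above the bottom omits exactly one value of $[1,n]$. The gap entries on the side without the omitted value are forced. On the other side, interlacing says exactly that the omitted value moves weakly away from $I$. It moves from $g$ to $j$ in $d$ steps in $\binom{|g-j|+d-1}{d-1}$ ways, and there are then $A_{n,j}$ completions. ∎

### Conjectures 1 and 2

Conjecture 2 is Theorem 3 with $\varepsilon=2$ and $X_i=1$.

Above the row $(2n+1,2n,\dots,1)$ there is no room for a newcomer, so (G2) forces the row $(2n,2n,\dots,2,2)$. It has $n$ sign-changing pairs. Conjecture 1 now follows from (1.1).

### Conjectures 4 and 5

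These are (6.1) for $w=(i,i+1,i,i+1)$ and $w=(q,q,\dots,p,p)$. In both cases $\mu(w)=1$.

### Conjectures 7–9

The stated sum is (6.2) for $w=(m-1,m,m-1,m)$ and $g=m-2$. The refined ASM theorem [Z] gives
$$A_{n,1}=A_{n-1},\qquad\frac{A_{n,j+1}}{A_{n,j}}=\frac{(n-j)(n+j-1)}{j\,(2n-j-1)}.$$
So $A_{n,j}/A_{n-1}$ is a rational function of $n$ of degree $j-1$, and the sum divided by $A_{n-1}$ has degree $m-3$. For $m=4,5,6$ it equals, respectively,
$$\frac{n+4}2,\qquad\frac{n^3+7n^2+10n-36}{8n-12},\qquad\frac{n^4+12n^3+53n^2+54n-288}{48n-72}.$$
These are the conjectured expressions.

### Conjecture 6

Write words without commas. The definition of $R_k$ gives
$$R_{00}=1,\qquad R_{01}=1+X_1X_2,\qquad R_{10}=-(1-X_1)(1-X_2),$$
$$R_{02}=(1+X_1X_2)(X_1+X_2)-X_1X_2.$$
Hence
$$R_{01}=R_{00}+R_{11},\qquad R_{02}=R_{00}+R_{11}+R_{22}+R_{21}+R_{10}.$$
By (5.7), $R_{000}=0$, so $f\star f\star f=0$ for every function $f$ of one variable. Taking $f=1+\xi X$ and extracting the coefficient of $\xi^2$ gives $R_{011}+R_{101}+R_{110}=0$.

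These relations and their translates imply
$$R_{0011}=R_{0111}-R_{1111}=0,\qquad R_{1011}=-R_{1101}=-R_{1100},$$
and then
$$R_{0212}=R_{0211}=R_{0011}+R_{2211}+R_{1011}=R_{2211}-R_{1100}.$$
For $2\le i<n$, apply the last relation to the segment $(i-1,i+1,i,i+1)$. By (6.2) with $d=2$, the required value is
$$\sum_{j<i}(i-j)A_{n,j}-\sum_{j>i}(j-i)A_{n,j}.$$

For $i=1$ we argue as in [R]. The GMT rows above $(2,1,2,\dots,n)$ are obtained from $(1,1,2,\dots,n)$ by deleting an entry $g\ge2$, and each has sign $-1$. By (6.2) with $d=1$, the total is $-\sum_{g\ge2}\sum_{j\ge g}A_{n,j}=\sum_j(1-j)A_{n,j}$.

### Conjecture 3

*The first assertion* is trivial for $i=0$. Otherwise it is (6.1) with $w=(1,\dots,i,1,\dots,i)$.

*The symmetry* follows from Fischer's cyclic identity [F2]
$$\alpha(k_1,\dots,k_N)=(-1)^{N-1}\alpha(k_2,\dots,k_N,k_1-N)$$
and the reflection identity $\alpha(k_1,\dots,k_N)=\alpha(c-k_N,\dots,c-k_1)$. The latter is clear for increasing rows, hence holds as a polynomial identity. With $N=2n+1$ and $c=n+2$ they give
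$$\begin{aligned}\alpha(i,2,\dots,n+1,1,\dots,n)&=\alpha(2,\dots,n+1,1,\dots,n,i-2n-1)\\&=\alpha(3n+3-i,2,\dots,n+1,1,\dots,n).\end{aligned}$$

*The remaining assertion* follows from the identity
$$E_{n+1}\star E_n=(-1)^n\,\partial_\infty S_{n+1},\tag{6.3}$$
since by (5.3) the right side equals $(-1)^nA_n$ when all $X_i=1$. To prove (6.3) we deform its left side. For parameters $y=(y_1,\dots,y_n)$, put
$$P_n(y)=\chi_{n+1}(x_1,\dots,x_{n+1},y,1)\ \star\ \Big(\chi_n(x_1,\dots,x_n,y)\prod_{i=1}^n(x_i-\omega)\Big).$$
By Proposition 6(i), this is a $\star$-product of one-variable polynomials of degree at most $n$. Hence $P_n(y)\in W(2n+1,n+1;\emptyset)$.

**Claim.** *For $n\ge1$, $P_n(y)$ vanishes at $(x_1,x_2)=(1,\omega^2)$.*

Let $n=1$. The term in which $\omega^2$ belongs to the second factor vanishes, since $\zeta(1,\omega^2)=0$. By (4.1) and (5.2), the other two terms add up to
$$(1-\omega)(y_1-\omega)(x_3-\omega)\Big(\frac{X_3}{X_3-1}\cdot\frac1{X_3}+\frac1{1-X_3}\Big)=0.$$

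Let $n\ge2$. Since $P_n$ is polynomial in $y$, we may take $y$ generic. Set two of the variables equal to $\omega y_j$ and $\omega^2y_j$. Terms in which both belong to the same factor vanish by (4.1). Terms with $\omega^2y_j$ in the first factor and $\omega y_j$ in the second vanish because $\zeta(\omega^2y_j,\omega y_j)=0$.

In the remaining terms, apply (4.1) to both factors. Every other variable $x$ acquires the multiplier
$$(x-\omega^2y_j)\,\zeta(x,\omega^2y_j)=x-y_j\qquad\text{or}\qquad(x-\omega y_j)\,\zeta(\omega y_j,x)=\omega(x-y_j),$$
according to whether it belongs to the first or the second factor. The specialization is therefore $\prod_i(x_i-y_j)\cdot P_{n-1}(y\setminus y_j)$, times a quantity independent of the $x_i$.

By the wheel condition and the induction hypothesis, it follows that
$$P_n(y)\big|_{x_1=1,\ x_2=\omega^2}\Big/\prod_{i\ge3}(x_i-\omega)\ \in\ W(2n-1,n;\{y_1,\dots,y_n\}).$$
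This space is zero by Lemma 7, because $3n-1>2n$. The claim is proved.

Now put all $y_j=1$. By (4.2) and the claim, $E_{n+1}\star E_n$ lies in $W(2n+1,n+1;\{\omega\})$. So does $\partial_\infty S_{n+1}$, by the wheel condition, and it is nonzero by (5.3). Lemma 7 gives
$$E_{n+1}\star E_n=\beta_n\,\partial_\infty S_{n+1}$$
for a constant $\beta_n$, and clearly $\beta_0=1$. Applying $\partial_0\partial_\infty$ and using (5.4) and (5.5) gives $(-1)^{n-1}\beta_{n-1}=(-1)^n\beta_n$. Hence $\beta_n=(-1)^n$. This proves (6.3) and completes the proof of Theorem 4. ∎
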